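\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\def\e{\epsilon}
\def\de{\delta}
\def\la{\lambda}
\def\sp{\operatorname{span}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of an inequality for the entropy numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of Temlyakov's bound for the entropy numbers of a compact set in terms of its nonlinear Kolmogorov widths. It is an induction in which the dimension is doubled, and its only tool is the volume estimate for a finite-dimensional ball. The proof yields an explicit constant, whose growth in both parameters is of the right form.
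\end{abstract}

\section{Introduction}

Our starting point is the paper \cite{T13}, where Temlyakov showed how to turn a rate of approximation by unions of subspaces into a bound for the entropy numbers. His theorem is used to estimate the entropy of classes with good $m$-term approximation, in particular in sampling discretization (see \cite{T20} and \cite{Tbook}, Chapter 7). The aim of this note is to prove it by a much simpler argument.

Let $F$ be a compact subset of a real or complex Banach space $X$. Balls are closed, and $\log:=\log_2$. We write $N_\e(F,X)$ for the least number of balls of radius $\e$, with centers in $X$, that cover $F$. The entropy numbers of $F$ are
$$
\e_k(F,X):=\inf\{\e>0: N_\e(F,X)\le 2^k\}.
$$
The nonlinear Kolmogorov widths, which come from \cite{T98}, are
$$
d_m(F,X,N):=\inf_{\L}\,\sup_{f\in F}\,\inf_{L\in\L}\,\inf_{g\in L}\|f-g\|,
$$
where $\L$ runs over families of at most $N$ subspaces of dimension at most $m$. Thus $d_0(F,X,N)=\sup_{f\in F}\|f\|$, and $d_m(F,X,1)$ is the usual Kolmogorov width. The widths do not increase with $N$.

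For $r>0$ and $K\ge1$ one has
\begin{equation}\label{1.1}
\max_{1\le k\le n}k^r\e_k(F,X)\le C(r,K)\max_{1\le m\le n}m^rd_{m-1}(F,X,K^m).
\end{equation}
The case $K=1$ is Carl's inequality \cite{C}, and the general case is due to Temlyakov \cite{T98}. Approximation by $m$ out of $n$ given elements calls for larger families, with $(Kn/m)^m$ subspaces. These are covered by the main result of \cite{T13}, which is Theorem \ref{T2.1} below and contains (\ref{1.1}). Petrova and Wojtaszczyk \cite{PW} compare the same widths with the entropy numbers by way of Lipschitz widths. Their approach handles more general rates, but loses logarithmic factors for the power rates considered here.

The proof in \cite{T13} expands each $f\in F$ into a telescoping sum of blocks lying in sums of subspaces, and embeds $F$ in an auxiliary class of such expansions. It then distributes the available bits unevenly among the blocks, chooses a cut-off level subject to two constraints, and sums the errors over all levels. None of these steps is needed below. We show instead that, for a suitable $A=A(r,K)$ and every power of two $m\le n$,
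$$
(An/m)^{2m}\ \text{ balls of radius }\ 3m^{-r}\ \text{ cover }\ F.
$$
This statement passes directly from $m/2$ to $m$. We adjoin the center of an old ball to one of the new subspaces, and cover a ball of the resulting $m$-dimensional space with a fixed relative accuracy. Errors do not accumulate, and there is no series to sum.

Estimating entropy by approximation at successive scales is an old idea, see Lorentz \cite{L}. Refining a cover ball by ball is also a known device. It relates local and global entropy in Yang and Barron \cite{YB}, and Cohen, DeVore, Petrova and Wojtaszczyk \cite{CDPW} use it to prove a Carl-type inequality for stable manifold widths. The latter argument is the closest to ours that we know. It relies on Lipschitz encoding and decoding maps, which an arbitrary union of subspaces does not supply. Our contribution is to carry out the refinement for unions of subspaces, with an induction hypothesis that reproduces itself exactly.

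Section 2 contains the complete proof, which uses no result from the papers cited. In Section 3 we deduce (\ref{1.1}) and the bound in terms of best $m$-term approximation, and we check the sharpness of the constant.

\section{The main inequality}

The following is Theorem 2.1 of \cite{T13}, with the constant made explicit. Assuming $K\ge1$ loses nothing, because increasing $K$ weakens the hypothesis.

\begin{Theorem}\label{T2.1}
Let $r>0$, $K\ge1$ and $n\in\N$. Suppose that a compact $F\subset X$ satisfies
\begin{equation}\label{2.1}
d_{m-1}(F,X,(Kn/m)^m)\le m^{-r},\qquad m=1,\dots,n.
\end{equation}
Then, with $C(r,K):=3\big(8(2r+9+\log K)\big)^r$,
\begin{equation}\label{2.2}
\e_k(F,X)\le C(r,K)\left(\frac{\log(2n/k)}{k}\right)^r,\qquad k=1,\dots,n.
\end{equation}
\end{Theorem}

\begin{proof}
Recall the volume estimate: in a normed space of dimension at most $m$, a ball of radius $R$ can be covered by at most $(1+2R/\de)^{2m}$ balls of radius $\de$. Indeed, a maximal subset of the ball with mutual distances greater than $\de$ is a $\de$-net. The balls of radius $\de/2$ around its points are disjoint and lie in a ball of radius $R+\de/2$. Now compare volumes, the real dimension being at most $2m$.

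Put $A:=2^{2r+9}K$.

\begin{Lemma}\label{L2.1}
Under (\ref{2.1}), for every $m=2^s\le n$, $s\in\Z$, we have
$$
N_{3m^{-r}}(F,X)\le (An/m)^{2m}.
$$
\end{Lemma}

\begin{proof}
For $m\le1$ one ball is enough, since the first inequality in (\ref{2.1}) says that $F$ lies in the unit ball. Let $m\ge2$ and $\de:=m^{-r}$. By induction, $F$ is covered by balls of radius $3\cdot2^r\de$ whose centers form a set $Y$ with $|Y|\le(2An/m)^m$. By (\ref{2.1}), there is a family $\L$ of at most $(Kn/m)^m$ subspaces of dimension at most $m-1$ whose union comes within $2\de$ of each $f\in F$.

Given $f\in F$, choose $y\in Y$ and $g\in L\in\L$ with $\|f-y\|\le3\cdot2^r\de$ and $\|f-g\|\le2\de$. Then $g$ belongs to
$$
B(y,L):=\{x\in\sp(L\cup\{y\}):\ \|x-y\|\le(3\cdot2^r+2)\de\}.
$$
This is a ball in a space of dimension at most $m$, so it has a $\de$-net of at most $(6\cdot2^r+5)^{2m}\le2^{(2r+8)m}$ points. Take one such net for each pair $(y,L)\in Y\times\L$. Their union comes within $3\de$ of every $f\in F$, and its cardinality is at most
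$$
\left(\frac{2An}{m}\right)^m\left(\frac{Kn}{m}\right)^m2^{(2r+8)m}=\left(\frac{An}{m}\right)^{2m}.\qedhere
$$
\end{proof}

It remains to choose $m$. Let $\la:=\log(An/k)$. Since $\la\ge9$, we have $8\la\le2^\la$. Take $m=2^s$, $s\in\Z$, with $k/(8\la)<m\le k/(4\la)$. Then $m\le n$ and
$$
(An/m)^{2m}\le(8\la\,2^\la)^{2m}\le2^{4\la m}\le2^k.
$$
By Lemma \ref{L2.1}, $\e_k(F,X)\le3m^{-r}\le3(8\la/k)^r$. This gives (\ref{2.2}), because $\la=\log(A/2)+\log(2n/k)\le(\log A)\log(2n/k)$.
\end{proof}

\begin{Remark}\label{R2.1}
The same proof works in a $p$-normed space, $0<p<1$, where $\|x+y\|^p\le\|x\|^p+\|y\|^p$. The volume bound becomes $(1+2(R/\de)^p)^{2m/p}$. The radii $2\de$, $3\de$ and $(3\cdot2^r+2)\de$ become $2^{1/p}\de$, $3^{1/p}\de$ and $(3\cdot2^{rp}+2)^{1/p}\de$. With $A:=2^{2r+1+8/p}K$ one obtains (\ref{2.2}) with the constant $3^{1/p}(8\log A)^r$.
\end{Remark}

\section{Applications}

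Throughout this section $C(r,K)$ is the constant of Theorem \ref{T2.1}. We first recover the inequalities of \cite{C} and \cite{T98}.

\begin{Corollary}\label{C3.1}
Inequality (\ref{1.1}) holds with this constant for all $r>0$, $K\ge1$ and $n\in\N$.
\end{Corollary}

\begin{proof}
If $F\ne\{0\}$, rescale $F$ so that the maximum on the right of (\ref{1.1}) equals $1$. Fix $k\le n$. As $(Kk/m)^m\ge K^m$ for $m\le k$, condition (\ref{2.1}) holds with $k$ in place of $n$. Hence $k^r\e_k(F,X)\le C(r,K)$.
\end{proof}

Next, for a system $\D\subset X$, let $\sigma_m(F,\D)_X$ be the supremum over $f\in F$ of the distance from $f$ to the set of linear combinations of $m$ elements of $\D$. The next statement is Theorem 3.1 of \cite{T13}, with the normalization of $F$ written out.

\begin{Corollary}\label{C3.2}
Let $|\D|=n$ and $r>0$. If a compact $F$ lies in the unit ball of $X$ and $\sigma_m(F,\D)_X\le m^{-r}$ for $m=1,\dots,n$, then
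$$
\e_k(F,X)\le2^rC(r,e)\left(\frac{\log(2n/k)}{k}\right)^r,\qquad k=1,\dots,n.
$$
\end{Corollary}

\begin{proof}
Let $2\le m\le n$. The subsets of $\D$ with $m-1$ elements span at most $\sum_{j\le m}\binom nj\le(en/m)^m$ subspaces. Therefore
$$
d_{m-1}(F,X,(en/m)^m)\le(m-1)^{-r}\le2^rm^{-r}.
$$
Since also $\sup_{f\in F}\|f\|\le1$, Theorem \ref{T2.1} applies to $2^{-r}F$ with $K=e$.
\end{proof}

Finally, the shortness of the proof costs little in the constant.

\begin{Remark}\label{R3.1}
Let $K\ge2$, and let $C^*(r,K)$ be the least constant with which Theorem \ref{T2.1} holds. Then
$$
\frac12\left(\frac{r+\log K}{3}\right)^r\le C^*(r,K)\le3\big(80(r+\log K)\big)^r.
$$
\end{Remark}

\begin{proof}
The upper bound follows from Theorem \ref{T2.1} and $\log K\ge1$. For the lower bound we use two sets in the real space $X=\ell_\infty$, with unit vectors $e_j$. In both cases $n=k$, so that $C^*(r,K)\ge k^r\e_k(F,X)$.

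First take $F=\{te_1:|t|\le1\}$ and $k=\lceil r\rceil$. Then (\ref{2.1}) holds, and comparison of lengths gives $\e_k(F,X)\ge2^{-k}$. Hence $C^*(r,K)\ge\frac12(r/2)^r$.

Now take $k=\lceil\log K\rceil$ and $F=\{0,e_1,\dots,e_{2^k}\}$. This subset of the unit ball lies on $2^k\le K^2$ lines through the origin, so (\ref{2.1}) holds again. It has $2^k+1$ points at mutual distance $1$, so $\e_k(F,X)\ge1/2$. Hence $C^*(r,K)\ge\frac12(\log K)^r$.

The two bounds combine to give the claim, since $\max(r/2,\log K)\ge(r+\log K)/3$.
\end{proof}

\end{document}
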